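\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\surv}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\KL}[2]{d_{KL}\left(#1,#2\right)}
\newcommand{\mle}{\widehat{\theta}_h}

\title{Maximum likelihood estimation for multi-type\\ Galton-Watson trees with unobserved types}
\author{Claude}
\date{Autonomous unpublished manuscript}

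\begin{document}
\maketitle

\begin{abstract}
We determine what one realization of a supercritical multi-type Galton-Watson tree reveals about its birth distributions when the types are not observed. The number of types is arbitrary and the mean matrix may be reducible, so that the population splits into strata with growth rates $1<\rho_1<\dots<\rho_J$. Each stratum obeys an all-or-nothing law: the information that $h$ generations provide to tell it from the faster strata either stays bounded, or is at least proportional to its size $\rho_j^h$. In the second case we call the stratum visible. Up to a linear degeneracy, visibility is automatic when $\rho_j^2\geq\rho_J$, and it can fail at any smaller growth rate. We characterize the models that the data cannot rule out by linear conditions on the visible strata, and prove that the maximum likelihood estimator rules out all the others. When all strata are visible, and under linear nondegeneracy conditions, this estimator is asymptotically mixed normal and efficient, at the rates $\rho_j^{h/2}$ available with observed types. No mixing condition is needed, which settles for finite state spaces a question of Weibel on hidden Markov trees.
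\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

In a multi-type Galton-Watson tree, each individual $v$ has a type $X_v$ in a finite set $\X$ and draws, independently of the others given its type, a birth event
\[
\xi_v=(Y_v,X_{v1},\dots,X_{vN_v})
\]
with distribution $p(X_v,\cdot)$. Here $v1,\dots,vN_v$ are the ordered children of $v$, their number $N_v$ is at most a constant $N$, and $Y_v$ is a mark in some measurable space. We observe the tree $T=(Y_v,N_v)_v$ but not the types. The marks may be constant, in which case the data reduce to the shape of the tree. If $|v|$ denotes the generation of $v$ and the type of the root $\emptyset$ has law $\alpha$, the likelihood of the first $h$ generations is
\begin{equation}\label{eq:lik}
\sum_{(x_v)_{|v|\leq h}}\alpha(x_\emptyset)\prod_{|v|<h}p\big(x_v,(Y_v,x_{v1},\dots,x_{vN_v})\big).
\end{equation}
This sum can be computed in linear time, from the leaves to the root. We ask which features of $p$ can be learned from a single tree as $h\to\infty$, whether maximizing \eqref{eq:lik} learns them, and at what speed.

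The main difficulty comes from reducibility. When some changes of type cannot be reversed, a group of types may grow exponentially and still form an exponentially small fraction of the population. Its birth distributions then have to be estimated from individuals whose positions are unknown, among many more individuals that resemble them by chance.

We use the following notation throughout. Generation $h$ is $G_h$, and $T[v]$ is the observed subtree rooted at $v$. We set
\[
\F_h=\sigma\big((Y_v,N_v):|v|<h\big),\qquad \GG_h=\F_h\vee\sigma(X_v:|v|\leq h).
\]
A function of $T$ is \emph{local} if it is bounded and $\F_r$-measurable for some $r$. When the root has type $x$, the law of the whole process is $\PP_x$ and the law of $T$ is $P_x$. We write $\PP_\alpha$ and $P_\alpha$ for a root law $\alpha$, and $\bar P$ for $P_\alpha$ with $\alpha$ uniform. A \emph{model} is any multi-type Galton-Watson tree with finitely many types, the same space of marks and at most $N$ children per individual. The laws attached to a second model are denoted by $P'_y$ and $\bar P'$.

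\subsection{Motivation}

Estimation is well understood when types are recorded, see for instance \cite{MT}. With unobserved types, the work has been mostly algorithmic, see \cite{Das} and the references in \cite{AH}. Aza\"is and Henry \cite{AH} took up the theoretical problem on a two-type example, the spinal-structured tree, in which each generation contains one special individual. They proved that both birth distributions can be estimated when a divergence between them exceeds the logarithm of the growth rate, and they suggested that a similar competition between growth and dissimilarity should occur in more complicated models. Our first motivation is to decide this in general, with necessary and sufficient conditions.

Related phenomena are known for detection problems with known parameters. Entropy thresholds for finding a path in a tree appear in \cite{ACHZ,BP}. A rare type in a two-type Poisson tree with large degrees is studied in \cite{Mon,HWX}, and planted regular trees in \cite{MST}. For the detection of correlation between two trees, Ganassali, Massouli\'e and Lelarge \cite{GML} showed that one-sided tests exist exactly when a Kullback-Leibler divergence is unbounded. Theorem~\ref{thm:dich} below is in the same spirit.

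Our second motivation is the behavior of the maximum likelihood estimator (MLE), which is not settled even in irreducible models. The closest result is due to Weibel \cite{W}. He considers hidden Markov models indexed by the binary tree, on a general state space, with transition densities between two positive constants $\sigma^-$ and $\sigma^+$. He proves that the MLE is consistent, and that it is asymptotically normal if $1-\sigma^-/\sigma^+<1/2$. He asks what happens without this restriction, allowing for another normalization or a non-Gaussian limit. The obstacle is specific to trees: the number of descendants can grow faster than their influence decays.

\subsection{Aim of the paper}

We group the types into strata according to their growth rates $\rho_1<\dots<\rho_J$. A stratum is called visible if the law of the tree it generates is not absolutely continuous with respect to the laws generated by the faster strata. Our results are as follows.
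\begin{enumerate}
\item A visible stratum can be located, up to a small fraction, in a set of size $O(\rho_j^h)$. An invisible one carries a bounded amount of information (Theorem~\ref{thm:dich}). The competition suggested in \cite{AH} does occur when $\rho_j^2<\rho_J$ (Corollary~\ref{cor:two}), and it disappears when $\rho_j^2\geq\rho_J$.
\item The true law is absolutely continuous with respect to that of another model if and only if one linear relation holds for each visible stratum. The MLE converges almost surely to the set of such models (Theorem~\ref{thm:cons}).
\item When all strata are visible and the $P_x$ are linearly independent, the model is locally asymptotically mixed normal. We identify the kernel of its Fisher information and prove that the MLE is efficient in the identifiable case (Theorem~\ref{thm:eff}). Corollary~\ref{cor:hmt} answers Weibel's question on the MLE for finite state spaces.
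\end{enumerate}

Let $M(x,y)$ be the mean number of children of type $y$ of an individual of type $x$. The Perron root of a communicating class of $M$ is the spectral radius of its block, and the class is supercritical if this root exceeds $1$. The true model is always assumed to satisfy:
\begin{itemize}
\item[(H1)] Every type can be reached from some fixed supercritical class $\CC_1$. The supercritical classes are aperiodic and have distinct Perron roots.
\end{itemize}
This excludes a slowest stratum with growth rate $1$, such as the single spine of \cite{AH}, because our arguments rely on its branching. Two further questions are left open. When $\rho_j^2<\rho_J$, we characterize visibility by a finite-size criterion but have no closed formula for its boundary. We also do not determine rates of estimation when some stratum is invisible.

Section~\ref{s:id} explains how to locate a visible stratum. The main results are stated in Section~\ref{s:mle}, and the first two are proved in Section~\ref{s:proof12}. Section~\ref{s:fisher} studies the Fisher information, in preparation for the proof of the third in Section~\ref{s:proof3}. Section~\ref{s:appl} treats two families of examples, and Appendix~\ref{s:app} contains the proofs of three lemmas of a standard nature. The letters $C$ and $c$ denote positive constants that may change from line to line.

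\section{Identification of a subpopulation}\label{s:id}

\subsection{Strata}

The growth rate of a type is the largest Perron root among the classes from which it can be reached, its own included. Let $1<\rho_1<\dots<\rho_J$ be the values obtained. The $j$th \emph{stratum} $\X_j$ is the set of types with growth rate $\rho_j$, and $\X_{>j}$, $\X_{\leq j}$, etc.\ denote unions of strata. The children of an individual of type in $\X_j$ have types in $\X_{\geq j}$.

The unique class $\CC_j$ with Perron root $\rho_j$ is contained in $\X_j$ and leads to every type of $\X_j$. Thus $\rho_j$ is a simple eigenvalue of the restriction of $M$ to $\X_{\leq j}$, and all the other eigenvalues have smaller modulus. By Perron-Frobenius theory, there is $\lambda_j<\rho_j$ such that
\begin{equation}\label{eq:PF}
M^h(x,y)=\rho_j^h\,e_j(x)\,\pi_j(y)+O(\lambda_j^h),\qquad x\in\X,\ y\in\X_j.
\end{equation}
The left eigenvector $\pi_j$ is a probability on $\X_j$ with positive entries, $\pi_j(e_j)=1$, and $e_j(x)>0$ exactly when $x$ leads to $\CC_j$. In particular, $e_j$ vanishes on $\X_{\geq j}\setminus\CC_j$. We take $\lambda_j\geq\rho_{j-1}$, with $\rho_0=1$.

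Let $Z_h(\mathcal A)$ be the number of individuals of $G_h$ with type in $\mathcal A$, and let $G_h^j$ be the set of those with type in $\X_j$. Apart from its uniform bound, the next lemma goes back to Kesten and Stigum \cite{KS2}.

\begin{lem}\label{lem:growth}
There are random variables $W_j\geq0$, with $\EE_xW_j=e_j(x)$, such that
\[
\rho_j^{-h}Z_h(y)\to W_j\,\pi_j(y),\qquad y\in\X_j,
\]
almost surely and in every $L^q$, $q<\infty$. On $\surv=\{W_1>0\}$, all the $W_j$ are almost surely positive. Moreover, in any model on $\X$ whose mean matrix is entrywise at most $tM$, with $t\geq1$, we have $\|Z_h(\X_{\leq j})\|_q\leq C_q(t\rho_j)^h$, where $C_q$ depends neither on that model nor on $t$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:growth}.
\end{proof}

By the Kesten-Stigum theorem \cite{KS1}, $\surv$ is almost surely the event that the class $\CC_1$ never dies out. We now set
\[
Q_j=P_{\pi_j},\qquad R_j=\frac1{\#\X_{>j}}\sum_{y\in\X_{>j}}P_y,\qquad V_{>j}=\operatorname{span}\{P_y:y\in\X_{>j}\},
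\]
with $R_J=0$ and $V_{>J}=\{0\}$. The space $V_{\geq j}$ is defined in the same way.

\begin{defn}
Stratum $j$ is \emph{invisible} if $Q_j\ll R_j$, and \emph{visible} otherwise. In particular, stratum $J$ is always visible.
\end{defn}

\subsection{Amplification of a test}

Branching turns a test of modest power and small enough level into a test with doubly exponentially small level. The recursion below is the one used to look for binary subtrees of a Galton-Watson tree \cite{PD,MST}. What matters here is that it works against all alternative models at once. We write $k'=\lfloor k/2\rfloor$.

\begin{lem}\label{lem:amp}
Fix $j$. There are $\delta_0\in(0,1)$ and $c,\beta>0$ such that, for each $\delta\in(0,\delta_0]$, there is an integer $\ell\geq1$ with
\[
\ee(\delta):=e^{-1}N^{-2\ell}\geq c\,\delta^\beta
\]
and the following property. Let $A\in\F_n$ satisfy $P_z(A)\geq\delta$ for some $z\in\X_j$. Then, for $k\geq2\ell$, there are events $A_k$ and
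\[
B_k=\{T[v]\in A_k\text{ for some }v\in G_{k'}\}\in\F_{n+k}
\]
such that:
\begin{itemize}
\item[(a)] $P_x(A_k)\geq\delta$ for all $x\in\CC_j$;
\item[(b)] every model with $\max_yP'_y(A)\leq\ee(\delta)$ satisfies $\max_yP'_y(B_k)\leq\gamma_k:=N^k\exp(-2^{\lfloor k/(2\ell)\rfloor})$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:growth}, there are $a\in(0,1)$ and $\ell_0\geq1$ such that $\PP_x(Z_\ell(z)\geq a\rho_j^\ell)\geq a$ for all $\ell\geq\ell_0$, $x\in\CC_j$ and $z\in\X_j$. Let $\delta_0=a/2$, and let $\ell\geq\ell_0$ be the smallest integer with $\delta a\rho_j^\ell\geq8$. Then $\rho_j^\ell\leq C/\delta$, which gives the bound on $\ee(\delta)$.

Let $\Phi A$ be the event that $T[v]\in A$ for at least two individuals $v\in G_\ell$. A binomial variable with mean at least $8$ is at least $2$ with probability at least $1/2$. Hence $P_x(\Phi A)\geq a/2\geq\delta$ for $x\in\CC_j$, and by induction the same holds for $\Phi^iA$, $i\geq1$.

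In the other model, put $b_i=\max_yP'_y(\Phi^iA)$. The subtrees rooted in $G_\ell$ are independent given $\GG_\ell$, so $b_{i+1}\leq N^{2\ell}b_i^2$. If $b_0\leq\ee(\delta)$, it follows that $N^{2\ell}b_i\leq\exp(-2^i)$. We take $A_k=\Phi^{\lfloor k/(2\ell)\rfloor}A$ and conclude with a union bound over $G_{k'}$.
\end{proof}

Two consequences will be used repeatedly. First, (a) gives, for any root law,
\begin{equation}\label{eq:power}
\PP\big(B_k^c,\ Z_{k'}(\CC_j)\geq k\big)\leq(1-\delta)^k.
\end{equation}
So, almost surely on $\{W_j>0\}$, $B_k$ occurs for all large $k$. Second, for any other model, we have the finite-size criterion
\begin{equation}\label{eq:finite}
Q_j\not\ll\bar P'\iff\exists\,\delta\in(0,\delta_0],\ n\geq0,\ A\in\F_n:\quad Q_j(A)\geq\delta\ \text{ and }\ \max_yP'_y(A)<\ee(\delta).
\end{equation}
From left to right, we approximate a $\bar P'$-null event of positive $Q_j$-probability by an event of some $\F_n$. From right to left, we note that $\bar P'(B_k)\to0$ while $\liminf Q_j(B_k)\geq\PP_{\pi_j}(W_j>0)>0$. Applied to the model formed by the types of $\X_{>j}$, \eqref{eq:finite} is a criterion for visibility.

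\subsection{Shortlists}

A \emph{shortlist} is a sequence of $\F_h$-measurable sets $L_h\subset G_h$. To locate a stratum, we keep the individuals whose distant ancestors all pass the amplified test.

\begin{prop}\label{prop:list}
Assume that stratum $j$ is visible.
\begin{itemize}
\item[(i)] For every $\eta>0$, there are a constant $K$ and a shortlist such that $\#L_h\leq K\rho_j^h$ for every tree, and $\EE_x\#(G_h^j\setminus L_h)\leq\eta\rho_j^h$ for all $x$ and $h$.
\item[(ii)] $W_j$ is almost surely equal to a function of $T$, the same for all root types.
\end{itemize}
\end{prop}

\begin{proof}
We write $\rho=\rho_j$ and $\lambda=\lambda_j$. For (i), it is enough to have $\EE_x\#L_h\leq C\rho^h$ in place of the deterministic bound. Indeed, replacing $L_h$ by the empty set when $\#L_h>K\rho^h$ adds on average at most $\|Z_h(\X_j)\|_2\,(C/K)^{1/2}$ missed individuals, and $K$ can be taken large. If $j=J$, we may thus take $L_h=G_h$.

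If $j<J$, choose $A\in\F_n$ by \eqref{eq:finite} for the model $\X_{>j}$, and let $B_k$ be given by Lemma~\ref{lem:amp}. Fix $r\geq2\ell$. Let $L_h$ be the set of $v\in G_h$ such that, for every $r\leq k\leq h-n$, the ancestor $w$ of $v$ in $G_{h-n-k}$ satisfies $T[w]\in B_k$.

\medskip\noindent\textbf{Step 1: Size of the shortlist}

\noindent
Call an individual a founder if its type is in $\X_{>j}$ and it has no parent of type in $\X_{>j}$. Generation $i$ contains on average at most $C\rho^i$ founders. A founder $w\in G_{h-n-k}$ has at most $N^{n+k}$ descendants in $G_h$. If $k\geq r$, none of them is in $L_h$ unless $T[w]\in B_k$. Therefore
\[
\EE_x\#L_h\leq\EE_xZ_h(\X_{\leq j})+C\rho^h\Big(\sum_{-n\leq k<r}N^{n+k}+\sum_{k\geq r}N^{n+k}\gamma_k\Big)\leq C_r\,\rho^h.
\]

\medskip\noindent\textbf{Step 2: Missed individuals}

\noindent
Sorting the individuals of $G^j_{n+k}$ by their ancestor in $G_{k'}$, we get
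\[
\EE_x\big[Z_{n+k}(\X_j)\one_{B_k^c}\big]\leq\EE_x\sum_{w\in G_{k'}}M^{n+k-k'}(X_w,\X_j)\prod_{w'\in G_{k'}\setminus\{w\}}\big(1-P_{X_{w'}}(A_k)\big).
\]
The terms with $X_w\in\CC_j$ contribute at most $C\rho^{k/2}\sup_{z\geq1}z(1-\delta)^{z-1}$. For the other terms we bound the product by $1$ and use \eqref{eq:PF}. On average, there are $O(\lambda^{k/2})$ terms with $X_w\in\X_{<j}$, each of size $O(\rho^{k/2})$, and $O(\rho^{k/2})$ terms with $X_w\in\X_j\setminus\CC_j$, each of size $O(\lambda^{k/2})$. The remaining terms vanish. The total is thus at most $C(\lambda\rho)^{k/2}$. All the ancestors of $G_h^j$ have types in $\X_{\leq j}$, so
\[
\EE_x\#(G_h^j\setminus L_h)\leq C\sum_{k\geq r}\rho^{h-k}(\lambda\rho)^{k/2}\leq C\rho^h(\lambda/\rho)^{r/2},
\]
with $C$ independent of $r$. Taking $r$ large proves (i).

\medskip\noindent\textbf{Step 3: Recovery of $W_j$}

\noindent
Let $E$ be an event with $R_j(E)=0<Q_j(E)$. Almost surely, only types in $\X_{\leq j}$ contribute to $\rho^{-h}\#\{v\in G_h:T[v]\in E\}$. Given $\GG_h$, this variable has variance at most $\rho^{-2h}Z_h(\X_{\leq j})$, and its mean tends to $W_jQ_j(E)$. It therefore converges in probability to $W_jQ_j(E)$ under the uniform root law, which proves (ii).
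\end{proof}

When the first stratum is visible, applying (ii) to each $T[v]$ identifies exactly the individuals that start an infinite line of descent in $\CC_1$. This set plays the role of the spine of \cite{AH}.

\section{Maximum likelihood estimation}\label{s:mle}

\subsection{Parametric model}

The birth distributions now depend on $\theta=(\theta_1,\dots,\theta_J)\in\R^{d_1}\times\dots\times\R^{d_J}=\R^d$, which ranges over a compact subset $\Theta$ of a bounded open convex set $O$. The true value is $\theta^*\in\Theta$. Objects written without $\theta$, including the strata, refer to $\theta^*$. The regularity hypothesis is the following.
\begin{itemize}
\item[(H2)] For $x\in\X_j$ and $\theta\in O$, the birth distribution of type $x$ depends only on $\theta_j$. It has a positive density $p_\theta(x,\xi)$ with respect to a $\sigma$-finite measure that depends on $x$ but not on $\theta$. The function $\theta\mapsto\log p_\theta(x,\xi)$ is $C^3$, and its derivatives of orders $1$ to $3$ are bounded by a function $H$ of the mark such that $\sup_{\theta,x}\EE_{\theta,x}H(Y_\emptyset)^q<\infty$ for all $q$.
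\end{itemize}
Forbidden birth events are allowed, through the reference measures. Without marks, (H2) holds for any smooth parameterization by strata in which the allowed events have probabilities bounded away from $0$. Some statements also use:
\begin{itemize}
\item[(H3)] The laws $P_x$, $x\in\X$, are linearly independent.
\end{itemize}

We fix a root law $\alpha$ and write $\PP_\theta=\PP_{\theta,\alpha}$ and $\PP=\PP_{\theta^*}$. If the root type is unknown, one takes $\alpha$ uniform; our limit theorems remain valid conditionally on $X_\emptyset$. Let $\LL_h(\theta)$ be the logarithm of \eqref{eq:lik}, shifted so that $\LL_h(\theta^*)=0$. The MLE $\mle$ is any measurable maximizer of $\LL_h$ on $\Theta$. We set
\[
\varphi_h=\operatorname{diag}\big(\rho_1^{-h/2}\mathrm{Id}_{d_1},\dots,\rho_J^{-h/2}\mathrm{Id}_{d_J}\big),\qquad\Delta_h=\varphi_h\nabla\LL_h(\theta^*).
\]
We write $s_h$ for the score $\nabla\LL_h(\theta^*)$, and $s_h^x$ for this score when $\alpha$ is concentrated on $x$.

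The moment condition in (H2) justifies differentiation under the integral sign. Scores are therefore centered, and their covariance is minus the mean Hessian. Differentiating the finite sum \eqref{eq:lik} gives Fisher's identity
\begin{equation}\label{eq:fisher}
\nabla\LL_h(\theta)=\EE_\theta[S_h(\theta)\mid\F_h],\qquad S_h(\theta)=\sum_{|v|<h}\nabla\log p_\theta(X_v,\xi_v).
\end{equation}

\subsection{Theoretical results}

The first result is the all-or-nothing law. It does not involve the parameterization.

\begin{thm}\label{thm:dich}
Let $j<J$, and let $D_h=\KL{Q_j|_{\F_h}}{R_j|_{\F_h}}$ be the Kullback-Leibler divergence over $h$ generations.
\begin{itemize}
\item[(i)] If stratum $j$ is visible, then $\liminf_h\rho_j^{-h}D_h>0$.
\item[(ii)] If it is invisible, then $\sup_hD_h<\infty$. If moreover (H3) holds and the root type is in $\X_j$, then every shortlist whose size has a deterministic bound $o(\rho_j^{2h})$ satisfies $\rho_j^{-h}\#(L_h\cap G_h^j)\to0$ in probability.
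\item[(iii)] If $\rho_j^2\geq\rho_J$, then stratum $j$ is visible if and only if $Q_j\notin V_{>j}$.
\end{itemize}
\end{thm}

The second result describes what can be learned. Define
\[
\Theta^*=\{\theta\in\Theta:\bar P\ll\bar P_\theta\}.
\]
When the root type is unknown, no procedure can reject a value $\theta\in\Theta^*$: if the probability of rejection tends to $0$ under $\theta$ for every root type, it also tends to $0$ under $\theta^*$.

\begin{thm}\label{thm:cons}\leavevmode
\begin{itemize}
\item[(i)] Consider any other model, not necessarily satisfying (H1), and let $V'$ be the span of its laws $P'_y$. Then
\[
\bar P\ll\bar P'\iff Q_j\in V'+V_{>j}\ \text{ for every visible stratum }j.
\]
\item[(ii)] Under (H2), $\operatorname{dist}(\mle,\Theta^*)\to0$ almost surely on $\surv$.
\item[(iii)] Let $J\geq2$, and let $\widetilde\theta_h$ be any sequence of $\F_h$-measurable estimators. Consider the parameters $\theta=(\theta_1,\theta_2^*,\dots,\theta_J^*)$ at which $\X_1$ is invisible, that is, $\bar P_\theta\ll R_1$. For all but countably many of them, there is no event of positive $\PP_\theta$-probability on which $\widetilde\theta_h\to\theta$ in probability.
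\end{itemize}
\end{thm}

For the last result, $\mathcal N$ is a standard Gaussian vector of $\R^d$ independent of the tree. Convergence is called stable if it holds in distribution jointly with any $\GG_\infty$-measurable random variable.

\begin{thm}\label{thm:eff}
Assume (H2), (H3), and that all strata are visible. Let $s_h^{x,j}$ be the $j$th block of $s_h^x$. Then the limits
\[
I_j=\lim_{h\to\infty}\rho_j^{-h}\sum_{x\in\X_j}\pi_j(x)\,\EE_x\big[s_h^{x,j}(s_h^{x,j})^\top\big]
\]
exist. With $\II=\operatorname{diag}(W_1I_1,\dots,W_JI_J)$, the following holds.
\begin{itemize}
\item[(i)] $\Delta_h\to\II^{1/2}\mathcal N$ stably and, for every bounded sequence $(u_h)$,
\[
\LL_h(\theta^*+\varphi_hu_h)=u_h\cdot\Delta_h-\tfrac12u_h^\top\II u_h+o_\PP(1).
\]
\item[(ii)] A vector $u\in\R^{d_j}$ lies in the kernel of $I_j$ if and only if the linear form
\[
f\mapsto\sum_{x\in\X_j}\pi_j(x)\,\partial_uP_{\theta,x}(f)\big|_{\theta=\theta^*}
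\]
on local functions is given by an element of $V_{\geq j}$.
\item[(iii)] Assume also that the $I_j$ are invertible, that $\Theta^*=\{\theta^*\}$, that $\theta^*$ is interior to $\Theta$, and that $\alpha(\CC_1)>0$. Then, conditionally on $\surv$,
\[
\varphi_h^{-1}(\mle-\theta^*)=\II^{-1}\Delta_h+o_\PP(1)\longrightarrow\II^{-1/2}\mathcal N\quad\text{stably},
\]
and $2\LL_h(\mle)$ converges in distribution to $\chi^2(d)$.
\end{itemize}
\end{thm}

Part (i) is local asymptotic mixed normality, and the expansion in (iii) is the one that characterizes efficient estimators in such models \cite{Jeg}. By Theorem~\ref{thm:cons}(i) and Theorem~\ref{thm:eff}(ii), the two identifiability conditions in (iii) are statements of linear algebra.

\begin{rem}
Hypothesis (H3) cannot simply be dropped. Take a binary tree with types $\pm1$, where the left child keeps the type of its parent and the right child switches it. Let $Y_v$ be Gaussian with mean $\theta X_v$ and variance $1$, with $\theta^*=0$ and $\alpha$ uniform. The local likelihood ratios then have limits of the form $\cosh(u\mathcal N)e^{-u^2/2}$, so (i) fails.
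\end{rem}

\section{Proof of Theorems \ref{thm:dich} and \ref{thm:cons}}\label{s:proof12}

\subsection{Linear statistics on a shortlist}

Given a stratum $j$, a shortlist and a local function $f$, we write $\rho=\rho_j$ and
\[
U_h=\rho^{-h}\sum_{v\in L_h}f(T[v]).
\]
In any model, the terms of this sum are independent given $\GG_h$, and
\begin{equation}\label{eq:U}
\EE[U_h\mid\GG_h]=\rho^{-h}\sum_{v\in L_h}P_{X_v}(f),\qquad\operatorname{Var}(U_h\mid\GG_h)\leq\|f\|_\infty^2\,\rho^{-2h}\,\#L_h.
\end{equation}
Local functions determine finite signed measures. Hence, if a measure lies outside the span of finitely many others, some local function has integral $1$ for the former and $0$ for all the latter.

\begin{prop}\label{prop:sep}
Let stratum $j$ be visible, and consider a model such that $Q_j\notin V'+V_{>j}$. Then there are events $E_h\in\F_h$ such that $\liminf Q_j(E_h)>0$ and $\bar P'(E_h)\leq\exp(-c\rho_j^h)$ for all large $h$.
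\end{prop}

\begin{proof}
Choose a local $f$, say $\F_r$-measurable, that is annihilated by $V'+V_{>j}$ and satisfies $Q_j(f)=1$. Choose $t>0$ such that $p=\PP_{\pi_j}(W_j>2t)>0$. Take the shortlist of Proposition~\ref{prop:list} with $\eta\|f\|_\infty\leq tp/2$. By \eqref{eq:U} and Lemma~\ref{lem:growth},
\[
\limsup_h\EE_{\pi_j}|U_h-W_j|\leq tp/2.
\]
So the events $E_{h+r}=\{U_h>t\}$ satisfy $\liminf Q_j(E_h)\geq p/2$. In the other model, $\rho^hU_h$ is, given $\GG_h$, a sum of at most $K\rho^h$ independent bounded variables, which are centered whatever the types. Hoeffding's inequality gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(i) Visibility implies $Q_j\notin V_{>j}$. We apply Proposition~\ref{prop:sep} to the model $\X_{>j}$ and use the inequality $D_h\geq Q_j(E_h)\log(1/R_j(E_h))-\log2$.

(ii) Let $A\in\F_h$ have positive $Q_j$-probability, and take $\delta=\delta_0Q_j(A)$. By \eqref{eq:finite}, invisibility forces $\max_{y\in\X_{>j}}P_y(A)\geq\ee(\delta)\geq c\delta^\beta$. Therefore
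\[
Q_j(A)\leq C\,R_j(A)^{1/\beta},
\]
with $C$ independent of $h$ and $A$. Let $g_h$ be the density of $Q_j$ with respect to $R_j$ on $\F_h$. Since $R_j(g_h>t)\leq1/t$, we get $Q_j(g_h>t)\leq Ct^{-1/\beta}$. Thus $D_h=Q_j(\log g_h)$ is bounded.

Under (H3), choose a local $f$ with $P_x(f)=\one_{x\in\X_j}$ for all $x$. By \eqref{eq:U}, $U_h-\rho^{-h}\#(L_h\cap G_h^j)\to0$ in $L^2$ for every root type. In particular, $U_h\to0$ in $R_j$-probability. By absolute continuity, the same holds under $P_x$ for $x\in\X_j$, which proves the claim.

(iii) If $Q_j\in V_{>j}$, then $Q_j\ll R_j$. Otherwise, take $L_h=G_h$ and an $\F_r$-measurable local $f$ that is annihilated by $V_{>j}$ and satisfies $Q_j(f)=1$. For every root type, $\EE[U_h\mid\GG_h]\to W_j$ in $L^2$. The variables $U_h-\EE[U_h\mid\GG_h]$, for $h=r,2r,\dots$, are orthogonal. They are bounded in $L^2$ because $\EE\#G_h\leq C\rho_J^h\leq C\rho^{2h}$. Hence $n^{-1}\sum_{i\leq n}U_{ir}\to W_j$ in $L^2$. This sequence of functions of $T$ tends to $0$ in $R_j$-probability but not in $Q_j$-probability, so the stratum is visible.
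\end{proof}

\subsection{Consistency}

We pass from tests to the MLE by a Sobolev inequality, a variant of the method of Ibragimov and Has'minskii \cite{IH}. Only first derivatives of the likelihood appear, and \eqref{eq:fisher} controls them without any forgetting property. From now on, $q=d+1$ and $\mathbb B$ is the closed unit ball of $\R^d$.

\begin{lem}\label{lem:sob}
Assume (H2). For every $p\geq2$, every root law and every $\theta\in O$,
\begin{equation}\label{eq:mom}
\|\varphi_h\nabla\LL_h(\theta)\|_{L^p(\PP_\theta)}\leq C_p\,(1+C|\theta-\theta^*|)^{h/2}.
\end{equation}
Moreover, if $\Sigma$ and $\Sigma^+$ are compact sets with $\Sigma+\varphi_h\mathbb B\subset\Sigma^+\subset O$, and if $B\in\F_h$, then
\begin{equation}\label{eq:sob}
\PP(\mle\in\Sigma,\ B)\leq C\,\frac{\operatorname{Leb}(\Sigma^+)}{\det\varphi_h}\,\sup_{\theta\in\Sigma^+}(1+C|\theta-\theta^*|)^{qh/2}\,\PP_\theta(B)^{1/2}.
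\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:sob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
(i) The condition is necessary by Proposition~\ref{prop:sep}. To see that it is sufficient, we use downward induction on $j$. Suppose that $P_x\ll\bar P'$ for all $x\in\X_{>j}$. If stratum $j$ is invisible, then $Q_j\ll R_j\ll\bar P'$. If it is visible, then $Q_j$ is a linear combination of measures that are absolutely continuous with respect to $\bar P'$. In both cases $Q_j\ll\bar P'$. As $\pi_j$ has positive entries, $P_x\ll\bar P'$ for all $x\in\X_j$.

(ii) Let $\theta^0\in\Theta\setminus\Theta^*$. Then $Q_j\not\ll\bar P_{\theta^0}$ for some $j$, and \eqref{eq:finite} provides $\delta$ and $A\in\F_n$. By continuity, $\max_yP_{\theta,y}(A)\leq\ee(\delta)$ for all $\theta$ in a closed ball $\Sigma^+\subset O$ centered at $\theta^0$. Let $\Sigma$ be the concentric ball of half the radius, and let $B_k$ be given by Lemma~\ref{lem:amp}. For large $h$, \eqref{eq:sob} yields
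\[
\PP(\mle\in\Sigma,\ B_{h-n})\leq C^h\gamma_{h-n}^{1/2},
\]
which is summable. By \eqref{eq:power}, almost surely on $\surv$, $B_{h-n}$ occurs for all large $h$, and so $\mle\notin\Sigma$ for all large $h$. For each $t>0$, finitely many such balls cover the compact set $\{\theta\in\Theta:\operatorname{dist}(\theta,\Theta^*)\geq t\}$.

(iii) Suppose that $\bar P_\theta\ll R_1$ and that $\widetilde\theta_h\to\theta$ in probability on an event $E_\theta$ of positive probability. The measure $\PP_\theta(T\in\cdot\,,E_\theta)$ has a density $g_\theta$ with respect to $R_1$, and $\widetilde\theta_h\to\theta$ in $R_1$-probability on $\{g_\theta>0\}$. For distinct values of $\theta$, these sets are $R_1$-almost disjoint, and each has positive $R_1$-probability. There are thus at most countably many of them.
\end{proof}

\section{On the Fisher information of the observed tree}\label{s:fisher}

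The purpose of this section is to show that revealing all the types, except those of the last $r$ generations, adds little Fisher information when $r$ is large. We assume (H2) and write $S_h=S_h(\theta^*)$. For $k\leq h$, the score of the experiment in which the types are known up to generation $k$ is
\begin{equation}\label{eq:Skh}
S_{k,h}=\EE[S_h\mid\GG_k\vee\F_h]=S_k+\sum_{v\in G_k}s_{h-k}^{X_v}(T[v]).
\end{equation}

We fix $j$ and a direction $u\in\R^{d_j}$, and write $\rho=\rho_j$. Until the end of this section, each score stands for its scalar product with $u$. Thus $s_h^x=0$ for $x\in\X_{>j}$, and $\|s_h^x\|_{L^4(P_x)}\leq C\rho^{h/2}$ by \eqref{eq:mom}. Put
\[
F_h(x)=\EE_x(s_h^x)^2,\qquad\iota(x)=\EE_xS_1^2,\qquad I^{(r)}=\rho^{-r}\Big(\pi_j(F_r)+\frac{\pi_j(\iota)}{\rho-1}\Big).
\]

\begin{prop}\label{prop:info}
The sequence $I^{(r)}$ decreases to a limit $I$, and $\rho^{-h}F_h(x)\to e_j(x)I$ for every $x\in\X_j$. If stratum $j$ is visible and (H3) holds, then for every root law,
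\begin{equation}\label{eq:info}
\rho^{-h}\,\EE s_h^2\to\EE[W_j]\,I.
\end{equation}
Finally, whenever \eqref{eq:info} holds,
\begin{equation}\label{eq:approx}
\lim_{r\to\infty}\limsup_{h\to\infty}\rho^{-h}\,\EE(S_{h-r,h}-s_h)^2=0.
\end{equation}
\end{prop}

The proof needs a weak form of forgetting, with no rate. Fix $m$ and let $\zeta=(X_v)_{|v|\leq m}$, a variable with finitely many values. For an individual $v$ and a type $y$, set
\[
c_{v,y}=\PP(X_v=y\mid\F_\infty,\zeta)-\PP(X_v=y\mid\F_\infty).
\]
The next lemma adapts van Handel's principle that observability implies stability of the filter \cite{vH}. The shortlist is what allows us to apply it on the scale of an exponentially rare stratum.

\begin{lem}\label{lem:forget}
If stratum $j$ is visible and (H3) holds, then
\[
\omega_k:=\rho^{-k}\,\EE\sum_{v\in G_k}\sum_{y\in\X_{\leq j}}|c_{v,y}|\xrightarrow[k\to\infty]{}0.
\]
\end{lem}

\begin{proof}
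Take $\eta>0$ and the shortlist of Proposition~\ref{prop:list}. We first bound $|c_{v,y}|$ by the sum of the two conditional probabilities. Since $L_k$ is observable, the terms with $v\notin L_k$ contribute at most $2\eta+2\rho^{-k}\EE Z_k(\X_{<j})=2\eta+o(1)$ to $\omega_k$.

For the other terms, let $a_k(t)=\PP(\zeta=t\mid\F_k)$ and $\Omega_k=\sum_t|a_\infty(t)-a_k(t)|$. Martingale convergence gives $\EE\Omega_k\to0$. Fix $k\geq m$ and a word $v$ of length $k$, and work on the event $\{v\in L_k\}\in\F_k$. With $\psi_t=\one_{\zeta=t}-a_k(t)$, we have
\begin{align}
\EE\big[|c_{v,y}|\bigm|\F_\infty\big]&=\sum_t\big|\PP(\zeta=t,X_v=y\mid\F_\infty)-a_\infty(t)\PP(X_v=y\mid\F_\infty)\big|\nonumber\\
&\leq\Omega_k+\sum_t\big|\EE[\psi_t\one_{X_v=y}\mid\F_\infty]\big|.\label{eq:c}
\end{align}
Let $\mathcal O_v\supset\F_k$ be the $\sigma$-field generated by the observations outside $T[v]$. Given $X_v$, the subtree $T[v]$ is independent of $(\zeta,\mathcal O_v)$. Hence
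\[
\EE[\psi_t\one_{X_v=y}\mid\F_\infty]=\EE[\psi_t\mid\mathcal O_v,X_v=y]\ \PP(X_v=y\mid\F_\infty),
\]
which is the product of an $\mathcal O_v$-measurable factor and a nonnegative factor. By (H3), there is a local function $f_y$ with $P_x(f_y)=\one_{x=y}$ for all $x$. It follows that
\begin{align*}
\EE\Big[\big|\EE[\psi_t\one_{X_v=y}\mid\F_\infty]\big|\Bigm|\mathcal O_v\Big]&=\big|\EE[\psi_t\one_{X_v=y}\mid\mathcal O_v]\big|=\big|\EE[\psi_tf_y(T[v])\mid\mathcal O_v]\big|\\
&=\big|\EE[(a_\infty(t)-a_k(t))f_y(T[v])\mid\mathcal O_v]\big|.
\end{align*}
Together with \eqref{eq:c}, this gives $\EE[\one_{v\in L_k}|c_{v,y}|]\leq C\,\EE[\one_{v\in L_k}\Omega_k]$. Summing over $v$ and $y$, we find $\omega_k\leq2\eta+o(1)+CK\,\EE\Omega_k$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]~

\medskip\noindent\textbf{Step 1: A root of known type}

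\noindent
The terms in \eqref{eq:Skh} are orthogonal, so
\begin{equation}\label{eq:var}
\EE S_{k,h}^2=\sum_{i<k}\sum_{x\in\X_j}\EE Z_i(x)\,\iota(x)+\sum_{x\in\X_{\leq j}}\EE Z_k(x)\,F_{h-k}(x).
\end{equation}
For fixed $r$, \eqref{eq:PF} then gives
\begin{equation}\label{eq:Ir}
\rho^{-h}\,\EE S_{h-r,h}^2\to\EE[W_j]\,I^{(r)}.
\end{equation}
The left-hand side is nonincreasing in $r$, by Jensen's inequality. Taking $\alpha=\pi_j$, we see that $I^{(r)}$ decreases to some $I\geq0$. In particular, $\rho^{-h}\pi_j(F_h)\to I$.

Next, $F_h(x)\leq\EE_xS_{h-r,h}^2$, so that $\limsup\rho^{-h}F_h(x)\leq e_j(x)I$. The $\pi_j$-average of these upper bounds is $I$, which is also the limit of the $\pi_j$-average of $\rho^{-h}F_h$. Since $\pi_j$ has positive entries, $\rho^{-h}F_h(x)\to e_j(x)I$ for each $x\in\X_j$.

\medskip\noindent\textbf{Step 2: Bounded approximations of the scores}

\noindent
Fix $b>0$ and $y\in\X_{\leq j}$. Let $\sigma_n^y=\rho^{-n/2}s_n^y$, extended by $0$ where it is not defined. With $n'=\lfloor n/2\rfloor$, set
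\[
\chi_n^y=\max(-b,\min(b,\sigma_n^y)),\qquad\tau_n^y=\chi_n^y-\bar P(\chi_n^y\mid\F_{n'}).
\]
For $y\in\X_{>j}$, all these functions are set to $0$. We claim that
\begin{equation}\label{eq:tau}
P_y(\tau_n^y)\to0,\qquad\limsup_n\|\sigma_n^y-\tau_n^y\|_{L^2(P_y)}\leq C/b,
\end{equation}
with $C$ independent of $b$. Let $g$ be the density of $P_y$ with respect to $\bar P$, and let $g_{n'}=\bar P(g\mid\F_{n'})$. As in the merging theorem of Blackwell and Dubins \cite{BD},
\[
P_y\Big(\big|P_y(\chi_n^y\mid\F_{n'})-\bar P(\chi_n^y\mid\F_{n'})\big|\Big)=\bar P\Big(\big|\bar P(\chi_n^y(g-g_{n'})\mid\F_{n'})\big|\Big)\leq b\,\bar P(|g-g_{n'}|)\to0.
\]
This proves the first part of \eqref{eq:tau}. The difference of the two conditional expectations is bounded, so it also tends to $0$ in $L^2(P_y)$. The fourth moment bound gives $\|\sigma_n^y-\chi_n^y\|_{L^2(P_y)}\leq C/b$. Finally, $P_y(\sigma_n^y\mid\F_{n'})=\rho^{-n/2}s_{n'}^y\to0$ in $L^2(P_y)$. These three facts imply the second part of \eqref{eq:tau}.

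\medskip\noindent\textbf{Step 3: Hiding the first generations}

\noindent
Assume from now on that stratum $j$ is visible and that (H3) holds. We show that, for each fixed $m$,
\begin{equation}\label{eq:top}
\rho^{-h/2}\|S_{m,h}-s_h\|_2\to0.
\end{equation}
Let $\Pi_h=\EE[\,\cdot\mid\F_h,\zeta]-\EE[\,\cdot\mid\F_h]$, an orthogonal projection in $L^2$. Fix $k\geq m$ and let $n=h-k\to\infty$. We have $S_{m,h}-s_h=\Pi_hS_{k,h}$, and the term $\rho^{-h/2}S_k$ is negligible. By \eqref{eq:tau} and the conditional independence of the subtrees,
\[
\limsup_n\EE\Big(\sum_{v\in G_k}(\sigma_n^{X_v}-\tau_n^{X_v})(T[v])\Big)^2\leq Cb^{-2}\,\EE Z_k(\X_{\leq j})\leq Cb^{-2}\rho^k.
\]
Moreover, $\tau_n^y(T[v])$ is $\F_h$-measurable and bounded by $2b$, and $\Pi_h\one_{X_v=y}\to c_{v,y}$ in $L^2$. Therefore
\begin{equation}\label{eq:main}
\limsup_h\rho^{-h/2}\|S_{m,h}-s_h\|_2\leq\frac Cb+\rho^{-k/2}\limsup_n\Big\|\sum_{v\in G_k}\sum_{y\in\X_{\leq j}}c_{v,y}\,\tau_n^y(T[v])\Big\|_2.
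\end{equation}
We expand the square of the last norm. For $v\neq w$, the law of $(T[v],T[w])$ on the event $\{v,w\in G_k\}$ is at most $(\#\X)^2\,\bar P\otimes\bar P$. The corresponding cross terms are thus of the form
\[
\int\psi\cdot(\tau_n^y\otimes\tau_n^z)\,d(\bar P\otimes\bar P),
\]
where $\psi$ is bounded and does not depend on $n$. They tend to $0$, because $\psi$ is approximated in $L^1$ by $\F_{n'}\otimes\F_{n'}$-measurable functions, for which the integral vanishes. The terms with $v=w$ add up to at most $8b^2\rho^k\omega_k$.

The right-hand side of \eqref{eq:main} is therefore at most $C/b+3b\sqrt{\omega_k}$. We let $k\to\infty$, using Lemma~\ref{lem:forget}, and then $b\to\infty$. This proves \eqref{eq:top}.

\medskip\noindent\textbf{Step 4: Conclusion}

\noindent
By \eqref{eq:top}, \eqref{eq:var} and Step 1, for every $m$,
\[
\liminf_h\rho^{-h}\EE s_h^2=\liminf_h\rho^{-h}\EE S_{m,h}^2\geq I\,\rho^{-m}\sum_{x\in\X_j}\EE Z_m(x)\,e_j(x).
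\]
The right-hand side tends to $\EE[W_j]I$ as $m\to\infty$. The matching upper bound follows from $\EE s_h^2\leq\EE S_{h-r,h}^2$ and \eqref{eq:Ir}. This proves \eqref{eq:info}. Lastly, $\EE(S_{h-r,h}-s_h)^2=\EE S_{h-r,h}^2-\EE s_h^2$, so \eqref{eq:info} and \eqref{eq:Ir} imply \eqref{eq:approx}.
\end{proof}

\section{Proof of Theorem \ref{thm:eff}}\label{s:proof3}

Scores are vectors again. The quantity $I^{(r)}$ of Section~\ref{s:fisher} is a quadratic form in $u$, and we denote its matrix by $I_j^{(r)}$. By Proposition~\ref{prop:info} and polarization, $I_j$ exists and $I_j^{(r)}\to I_j$. We put $\II^{(r)}=\operatorname{diag}(W_1I_1^{(r)},\dots,W_JI_J^{(r)})$.

\subsection{Local asymptotic mixed normality}

We deduce the expansion from that of richer experiments, following the approach of Le Cam and Yang \cite{LY} to loss of information. Fix a bounded sequence $(u_h)$. Let $\Lambda_h^{(r)}$ and $\Lambda_h$ be the densities of $\PP_{\theta^*+\varphi_hu_h}$ with respect to $\PP$ on $\GG_{h-r}\vee\F_h$ and on $\F_h$, respectively.

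\begin{lem}\label{lem:lamn}
For each fixed $r\geq0$, $\varphi_hS_{h-r,h}\to(\II^{(r)})^{1/2}\mathcal N$ stably, and
\[
\log\Lambda_h^{(r)}=u_h\cdot\varphi_hS_{h-r,h}-\tfrac12u_h^\top\II^{(r)}u_h+o_\PP(1).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:lamn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(i)]
Applying \eqref{eq:approx} to each coordinate, we get
\[
\lim_{r\to\infty}\limsup_{h\to\infty}\|\varphi_hS_{h-r,h}-\Delta_h\|_2=0.
\]
With Lemma~\ref{lem:lamn}, this gives the stable convergence of $\Delta_h$. By Proposition~\ref{prop:list}(ii), the matrices $\II_h=\EE[\II\mid\F_h]$ converge to $\II$ almost surely. Consider the $\F_h$-measurable variable
\[
\Gamma_h=\exp\big(u_h\cdot\Delta_h-\tfrac12u_h^\top\II_hu_h\big).
\]
If $r_h\to\infty$ slowly enough, then $\Lambda_h^{(r_h)}-\Gamma_h\to0$ in probability.

The variables $\Lambda_h^{(0)}$ have mean $1$. Along any subsequence where $u_h$ converges, they converge in distribution to a variable with mean $1$. They are thus uniformly integrable, and so are their conditional expectations $\Lambda_h^{(r_h)}$ and $\Lambda_h$. Since $\Lambda_h=\EE[\Lambda_h^{(r_h)}\mid\F_h]$, we have for every $b>0$
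\[
\EE\big|\Lambda_h^{(r_h)}-\Lambda_h\big|\leq2\,\EE\big|\Lambda_h^{(r_h)}-\min(\Gamma_h,b)\big|.
\]
The right-hand side tends to $0$ when $h\to\infty$ and then $b\to\infty$. Hence $\Lambda_h-\Gamma_h\to0$ in probability. As $\log\Gamma_h$ is tight, the expansion follows.
\end{proof}

\subsection{Kernel of the information}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(ii)]
We use the scalar notation of Section~\ref{s:fisher}, so that $I=u^\top I_ju$. For an $\F_r$-measurable local $f$, the linear form in the statement is
\[
\dot Q(f)=\sum_{x\in\X_j}\pi_j(x)\,P_x(fs_r^x).
\]

Suppose first that $\dot Q=\sum_{y\in\X_{\geq j}}b_yP_y$. Choose a root law $\alpha$ with support $\X_{\geq j}$ that is proportional to $\pi_j$ on $\X_j$. Then $P_\alpha(fs_h)=\alpha(\X_j)\dot Q(f)$ for every bounded $\F_h$-measurable $f$. Hence $|s_h|\leq\max_y|b_y|/\alpha(y)$ almost surely, and \eqref{eq:info} gives $I=0$.

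Otherwise, there is an $\F_r$-measurable local $f$ that is annihilated by $V_{\geq j}$ and satisfies $\dot Q(f)=1$. Take the root law $\pi_j$, and form $U_h$ with the shortlist of Proposition~\ref{prop:list}. The terms of $U_h$ are centered given $\GG_h$. So $\EE U_h^2\leq C\rho^{-h}$ and, by \eqref{eq:Skh},
\[
\EE\big[U_h\,s_{h+r}^{X_\emptyset}\big]=\EE[U_hS_{h,h+r}]=\rho^{-h}\,\EE\sum_{v\in L_h\cap G_h^j}P_{X_v}\big(fs_r^{X_v}\big)\geq1-\eta\max_x|P_x(fs_r^x)|.
\]
Here we used $\EE Z_h(x)=\rho^h\pi_j(x)$ for $x\in\X_j$. For small $\eta$, the Cauchy-Schwarz inequality yields $\pi_j(F_{h+r})\geq c\rho^h$, and so $I>0$.
\end{proof}

\subsection{Asymptotic distribution of the estimator}

The main point is to show that $\widehat u_h=\varphi_h^{-1}(\mle-\theta^*)$ is tight on $\surv$. Part (i) provides a test for each scale of distance to $\theta^*$, at the depth that matches this scale. Lemma~\ref{lem:amp} then amplifies it over the remaining generations.

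\begin{proof}[Proof of Theorem~\ref{thm:eff}(iii)]~

\medskip\noindent\textbf{Step 1: One test for each scale}

\noindent
Fix $z\in\CC_1$, take $\delta_0$ from Lemma~\ref{lem:amp} with $j=1$, and let $\delta=\min(\delta_0,\PP_z(\surv)/2)$. Let $\bar\Delta_n$ and $\bar\II_n$ be the variables $\Delta_n$ and $\II_n$ computed for the uniform root law. Since $\II$ is positive definite on $\surv$, there is $K$ such that the event
\[
A^{(n)}=\big\{|\bar\Delta_n|\leq K,\ \bar\II_n\succeq K^{-1}\mathrm{Id}\big\}\in\F_n
\]
satisfies $P_z(A^{(n)})\geq\delta$ for all large $n$. In the proof of (i), we saw that $\Lambda_n$ is uniformly integrable and that $\Lambda_n-\Gamma_n\to0$ in probability. For every bounded sequence $(u_n)$, this gives
\[
\bar P_{\theta^*+\varphi_nu_n}(A^{(n)})\leq\exp\big(K|u_n|-|u_n|^2/(2K)\big)+o(1).
\]
With $\kappa=\sqrt{\rho_J}$, define
\[
\Sigma_n=\{\theta^*+\varphi_nu:t\leq|u|\leq\kappa t\},\qquad\Sigma_n^+=\{\theta^*+\varphi_nu:t-1\leq|u|\leq\kappa t+1\}.
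\]
Recall that $P_{\theta,y}\leq\#\X\,\bar P_\theta$. We can therefore choose $t$ large, and then $n_0$, such that for all $n\geq n_0$,
\[
\Sigma_n^+\subset O,\qquad P_z(A^{(n)})\geq\delta,\qquad\sup_{\theta\in\Sigma_n^+}\max_yP_{\theta,y}(A^{(n)})\leq\ee(\delta).
\]

\medskip\noindent\textbf{Step 2: Tightness}

\noindent
Let $B_k^{(n)}\in\F_{n+k}$ be the events that Lemma~\ref{lem:amp} associates with $A^{(n)}$. The numbers $\ell$ and $\gamma_k$ do not depend on $n$. For $h=n+k$, we have $\Sigma_n+\varphi_h\mathbb B\subset\Sigma_n^+$ and $\operatorname{Leb}(\Sigma_n^+)/\det\varphi_h\leq C^k$. On $\Sigma_n^+$ we have $|\theta-\theta^*|\leq C\rho_1^{-n/2}$, so that $(1+C|\theta-\theta^*|)^h\leq C^k$ as well. Hence \eqref{eq:sob} gives, for $n\geq n_0$ and $k\geq2\ell$,
\begin{equation}\label{eq:shell}
\PP\big(\mle\in\Sigma_n,\ B_k^{(n)}\big)\leq C^k\gamma_k^{1/2}.
\end{equation}

Let $k_0\geq2\ell$. The sequence $n\mapsto|\varphi_n^{-1}(\mle-\theta^*)|$ is nondecreasing and grows by a factor of at most $\kappa$ at each step. If it is below $t$ at $n_0$ and above $\kappa^{k_0}t$ at $h$, then $\mle\in\Sigma_n$ for some $n_0\leq n\leq h-k_0$. By Theorem~\ref{thm:cons}(ii), almost surely on $\surv$, it is below $t$ at $n_0$ for all large $h$. With \eqref{eq:power} and \eqref{eq:shell}, we obtain
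\[
\limsup_h\PP\big(|\widehat u_h|>\kappa^{k_0}t,\ \surv\big)\leq\PP\big(\surv,\ Z_{k'}(\CC_1)<k\text{ for some }k\geq k_0\big)+\sum_{k\geq k_0}\big((1-\delta)^k+C^k\gamma_k^{1/2}\big).
\]
The right-hand side tends to $0$ as $k_0\to\infty$.

\medskip\noindent\textbf{Step 3: Identification of the limit}

\noindent
On any fixed ball of $\R^d$, \eqref{eq:mom} shows that the Sobolev norm $W^{1,q}$ of
\[
u\mapsto\exp\big(\LL_h(\theta^*+\varphi_hu)/q\big)
\]
is bounded in $L^q(\PP)$ as $h\to\infty$. Since $q>d$, Morrey's inequality shows that these random functions are tight for the uniform norm. The functions $u\mapsto\exp\big((u\cdot\Delta_h-\frac12u^\top\II u)/q\big)$ are also tight, and they are bounded away from $0$ in probability. The expansion in (i) therefore holds uniformly on balls.

On $\surv$, the quadratic function in this expansion equals
\[
\tfrac12\Delta_h^\top\II^{-1}\Delta_h-\tfrac12(u-\II^{-1}\Delta_h)^\top\II\,(u-\II^{-1}\Delta_h).
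\]
Conditionally on $\surv$, both $\widehat u_h$ and $\II^{-1}\Delta_h$ are tight, and $\theta^*+\varphi_h\II^{-1}\Delta_h\in\Theta$ with probability tending to $1$. Comparing the values of $\LL_h$ at these two points gives
\[
\widehat u_h=\II^{-1}\Delta_h+o_\PP(1),\qquad2\LL_h(\mle)=\Delta_h^\top\II^{-1}\Delta_h+o_\PP(1).
\]
The stable convergence of $\Delta_h$ yields both limits.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{A branching population of special individuals}

We replace the spine of \cite{AH} by a branching subpopulation, and observe only the shape of the tree. Let $\mu$ and $\nu$ be positive probabilities on $\{0,\dots,N\}$, with means $m(\mu)$ and $m(\nu)$, and let $a\in(0,1)$.
\begin{itemize}
\item A normal individual has a number of children with law $\mu$, and they are all normal.
\item A special individual has a number of children with law $\nu$, and each of them is independently special with probability $a$.
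\end{itemize}
The root is special. We assume that $\nu\neq\mu$ and that $\rho=a\,m(\nu)$ satisfies $1<\rho<m(\mu)$. There are then two strata, with $\theta_1=(\nu,a)$ and $\theta_2=\mu$. Let $Q$ and $P$ be the laws of the tree from a special and from a normal root, so that $D_h$ is the divergence between $Q$ and $P$ on $\F_h$. Let $\Theta$ be any compact set of triples $(\nu',a',\mu')$, with $\nu',\mu'$ positive and $0<a'<1$, that contains the true one in its interior. We write $\mathsf H(a)=-a\log a-(1-a)\log(1-a)$.

\begin{cor}\label{cor:two}
The special stratum is visible if and only if
\begin{equation}\label{eq:crit}
(\rho-1)D_h>m(\nu)\,\mathsf H(a)-\KL{\nu}{\mu}\quad\text{for some }h.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:crit} holds, the MLE is strongly consistent on $\surv$ and Theorem~\ref{thm:eff}(iii) applies. The rates are $\rho^{h/2}$ for $(\nu,a)$ and $m(\mu)^{h/2}$ for $\mu$.
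\item[(ii)] If \eqref{eq:crit} fails, $\Theta^*$ consists of all the parameters in $\Theta$ with $\mu'=\mu$. The MLE of $\mu$ remains strongly consistent on $\surv$. For a given $\mu$, no estimator of $(\nu,a)$ is consistent at more than countably many of the values for which \eqref{eq:crit} fails.
\item[(iii)] Condition \eqref{eq:crit} holds if $\rho^2\geq m(\mu)$, or if $\KL{\nu}{\mu}>\mathsf H(a)/a$. It fails if
\begin{equation}\label{eq:L2}
\sum_{k=0}^N\frac{\nu(k)^2}{\mu(k)}(1+a^2t)^k\leq1+t\quad\text{for some }t\geq0.
\end{equation}
For any prescribed growth rates with $1<\rho^2<m(\mu)<N$, both cases occur.
\end{itemize}
\end{cor}

\begin{proof}
Let $\widetilde Q=aQ+(1-a)P$ be the law of the subtree of a child of a special individual.

\medskip\noindent\textbf{Step 1: The criterion}

\noindent
On $\F_h$, the difference $aD_h-d_{KL}(\widetilde Q,P)$ is the mutual information between the type of such a child and its subtree, so it is at most $\mathsf H(a)$. The chain rule then gives
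\[
D_{h+1}\geq\KL{\nu}{\mu}+\rho D_h-m(\nu)\mathsf H(a).
\]
With $D^*=(m(\nu)\mathsf H(a)-\KL{\nu}{\mu})/(\rho-1)$, this reads $D_{h+1}-D^*\geq\rho(D_h-D^*)$. So $(D_h)$ is unbounded if and only if \eqref{eq:crit} holds. By Theorem~\ref{thm:dich}, this is equivalent to visibility.

\medskip\noindent\textbf{Step 2: The two phases}

\noindent
The first two conditions in (iii) come from Theorem~\ref{thm:dich}(iii) and from \eqref{eq:crit} with $h=1$. The density $g_h$ of $Q$ with respect to $P$ on $\F_h$ satisfies
\[
g_{h+1}(T)=\frac{\nu(N_\emptyset)}{\mu(N_\emptyset)}\prod_{v\in G_1}\big(1-a+a\,g_h(T[v])\big).
\]
If $t_h$ is its variance under $P$, then $t_0=0$ and $1+t_{h+1}$ is the left-hand side of \eqref{eq:L2} evaluated at $t_h$. So \eqref{eq:L2} implies $t_h\leq t$ for all $h$, and $Q\ll P$.

Now prescribe the growth rates $\rho$ and $m$, with $1<\rho^2<m<N$. Take $a=\rho/m$ and two laws $\mu,\nu$ with mean $m$. If $\nu=\mu$, the left-hand side of \eqref{eq:L2} is $1+(\rho^2/m)t+O(t^2)$. The inequality is then strict for some small $t>0$, and it persists for $\nu$ close to $\mu$. On the other hand, $\KL{\nu}{\mu}\to\infty$ if $\nu$ is fixed and $\mu(1)\to0$.

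\medskip\noindent\textbf{Step 3: The set $\Theta^*$}

\noindent
Since $Q\neq P$, (H3) holds. On $\{N_\emptyset=2\}$, the measure $bQ+(1-b)P$ gives the two subtrees the joint measure
\[
b\,\nu(2)\,\widetilde Q\otimes\widetilde Q+(1-b)\,\mu(2)\,P\otimes P,
\]
which is a product only if $b\in\{0,1\}$. Thus the span of $P$ and $Q$ determines the pair $\{P,Q\}$. Of these two laws, only $P$ is a single-type Galton-Watson law, because $\widetilde Q\neq Q$. The span therefore determines $\mu$, $\nu$, $\widetilde Q$ and $a$.

Let $V'$ be the span attached to another parameter; its dimension is at most $2$. In the visible case, Theorem~\ref{thm:cons}(i) says that this parameter is in $\Theta^*$ if and only if $P,Q\in V'$. Hence $\Theta^*=\{\theta^*\}$. In the invisible case, the condition is $P\in V'$. The only single-type Galton-Watson law with full offspring support in $V'$ has birth distribution $\mu'$: this follows from the argument above if $\nu'\neq\mu'$, and $V'$ is a line otherwise. So the condition is $\mu'=\mu$, and (ii) follows from Theorem~\ref{thm:cons}.

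\medskip\noindent\textbf{Step 4: The information matrices}

\noindent
In the visible case, we apply Theorem~\ref{thm:eff}(ii). Derivatives of probability measures have total mass $0$. For the normal stratum, a direction $u$ in the kernel thus satisfies $\partial_uP=0$, so $u=0$.

For the special stratum, it satisfies $\partial_uQ=b(Q-P)$ for some $b$. Choose a local $f$ with $\widetilde Q(f)=0$ and $P(f)=1$. Testing against $\one_{N_\emptyset=2}f(T[1])f(T[2])$ gives $0=-b\mu(2)$. Hence $\partial_uQ=0$, and in particular $\partial_u\nu=0$. Testing against $\one_{N_\emptyset=2}f(T[1])$ then gives $\partial_ua\cdot(Q-P)(f)=0$. Since $(Q-P)(f)=-1/a$, we get $u=0$. Both matrices are invertible, and (i) follows.
\end{proof}

\subsection{Hidden Markov models indexed by the binary tree}

We now take the setting of \cite{W} with a finite state space. Every individual has two children. Given that its type is $x$, its mark and the types of its children are independent, and each child has a type with law $\Pi_\theta(x,\cdot)$. We assume that the transition matrices $\Pi_\theta$ have positive entries. There is one stratum, with $\rho_1=2$ and $W_1=1$, and $Q_1$ is the law of the observations in the stationary regime.

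\begin{cor}\label{cor:hmt}
Under (H2), the conclusions of Theorem~\ref{thm:eff} hold without (H3), and $\Theta^*$ is the set of parameters that give the same stationary law of the observations as $\theta^*$. In particular, if this set is reduced to an interior point $\theta^*$ and $I_1$ is invertible, then
\[
2^{h/2}(\mle-\theta^*)\longrightarrow I_1^{-1/2}\mathcal N\quad\text{in distribution},
\]
whatever the mixing rate of $\Pi_{\theta^*}$.
\end{cor}

\begin{proof}
Equality of the stationary laws implies $\bar P\ll\bar P_\theta$. Conversely, under each parameter, $2^{-h}\sum_{v\in G_h}f(T[v])$ converges in probability to the stationary mean of the local function $f$, by \eqref{eq:U}. So absolute continuity forces the stationary laws to agree.

In the proof of Theorem~\ref{thm:eff}, (H3) was used only to obtain \eqref{eq:info}, which we now prove directly, in the scalar notation of Section~\ref{s:fisher}. Fix $x$, let $\alpha'=\Pi_{\theta^*}(x,\cdot)$, and let $s'_h$ be the score for the root law $\alpha'$. Under $P_x$, the two subtrees of the root are independent with law $P_{\alpha'}$. By \eqref{eq:fisher}, the difference $s_{h+1}^x-s'_h(T[1])-s'_h(T[2])$ is bounded in $L^2$.

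The first part of Proposition~\ref{prop:info} gives $2^{-h}F_h(y)\to I$ for all $y$. It follows that $2^{-h}\EE_{\alpha'}(s'_h)^2\to I$, and then that
\[
2^{-h}\,\EE_{\alpha'}\big(s_h^{X_\emptyset}-s'_h\big)^2=2^{-h}\big(\alpha'(F_h)-\EE_{\alpha'}(s'_h)^2\big)\to0.
\]
Since $\alpha'$ has positive entries, $2^{-h}\EE(s_h^{X_\emptyset}-s'_h)^2\to0$ for every root law $\alpha$. Now $s'_h$ is $\F_h$-measurable and $s_h=\EE[s_h^{X_\emptyset}\mid\F_h]$. Hence $2^{-h}\EE(s_h^{X_\emptyset}-s_h)^2\to0$, which gives \eqref{eq:info}.
\end{proof}

The regularity and moment conditions in (H2) are stronger than those of \cite{W}. They cover, for instance, Gaussian and Poisson marks.

\appendix

\section{Proofs of intermediate lemmas}\label{s:app}

\subsection{Proof of Lemma \ref{lem:growth}}\label{app:growth}

The parent of an individual of type in $\X_{\leq j}$ also has its type in $\X_{\leq j}$, so we restrict all vectors and matrices to this set. Write $\rho=\rho_j$. In a model with mean matrix $M'\leq tM$, we have $\|(M')^n\|\leq C(t\rho)^n$, and the row vector $Z_h$ satisfies
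\[
Z_h=Z_0(M')^h+\sum_{k=1}^h\eta_k(M')^{h-k},\qquad\eta_k=Z_k-Z_{k-1}M'.
\]
Given $\GG_{k-1}$, $\eta_k$ is a sum of $Z_{k-1}(\X_{\leq j})$ independent, centered and bounded vectors. The Marcinkiewicz-Zygmund inequality gives $\|\eta_k\|_{2q}\leq C_q\|Z_{k-1}\|_q^{1/2}$. The claimed moment bound is clear for $q=1$. Since $\sum_k(t\rho)^{-k/2}\leq\sum_k\rho^{-k/2}<\infty$, it passes from $q$ to $2q$, and so holds for all $q$.

In the true model, it follows that $\sum_k\rho^{-k}|\eta_k|$ belongs to every $L^q$. By \eqref{eq:PF} and dominated convergence, $\rho^{-h}Z_h\to W_j\pi_j$ almost surely and in $L^q$, where
\[
W_j=Z_0e_j+\sum_{k\geq1}\rho^{-k}\eta_ke_j.
\]
In particular, $\EE_xW_j=e_j(x)$. Finally, $\rho^kW_j$ is the sum of the corresponding limits for the subtrees rooted in $G_k$, and $e_j>0$ on $\CC_1$. So $\PP(W_j=0\mid\GG_k)\leq(1-c)^{Z_k(\CC_1)}$. This tends to $0$ on $\surv$, and L\'evy's zero-one law shows that $W_j>0$ almost surely on $\surv$.

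\subsection{Proof of Lemma \ref{lem:sob}}\label{app:sob}

By (H2), the mean matrix $M_\theta$ is Lipschitz in $\theta$ and has the same zero entries as $M$. Hence $M_\theta\leq tM$ with $t=1+C|\theta-\theta^*|$. Given $\GG_k$, the contribution of generation $k$ to the $j$th block of $S_h(\theta)$ is a sum of $Z_k(\X_j)$ independent centered vectors with uniformly bounded moments. By the Marcinkiewicz-Zygmund inequality and Lemma~\ref{lem:growth}, its norm in $L^p(\PP_\theta)$ is at most $C_p(t\rho_j)^{k/2}$. Summing over $k<h$ and using \eqref{eq:fisher} gives \eqref{eq:mom}.

Since $q>d$, Morrey's inequality gives $|F(u_0)|^q\leq C\int_{u_0+\mathbb B}(|F|^q+|\nabla F|^q)$ for every $C^1$ function $F$. We apply it to $F(u)=\exp(\LL_h(\theta^*+\varphi_hu)/q)$ and change variables to get
\[
\sup_{\theta\in\Sigma}e^{\LL_h(\theta)}\leq\frac C{\det\varphi_h}\int_{\Sigma^+}e^{\LL_h(\theta)}\big(1+|\varphi_h\nabla\LL_h(\theta)|^q\big)\,d\theta.
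\]
On $\{\mle\in\Sigma\}$, the left-hand side is at least $1$. Therefore
\[
\PP(\mle\in\Sigma,\ B)\leq\frac C{\det\varphi_h}\int_{\Sigma^+}\EE_\theta\big[\one_B\big(1+|\varphi_h\nabla\LL_h(\theta)|^q\big)\big]\,d\theta,
\]
and \eqref{eq:sob} follows from the Cauchy-Schwarz inequality and \eqref{eq:mom} with $p=2q$.

\subsection{Proof of Lemma \ref{lem:lamn}}\label{app:lamn}

We have $\log\Lambda_h^{(r)}=\sum_{|v|\leq h-r}g_v(\theta^*+\varphi_hu_h)$. Here $g_v$ is the log-likelihood ratio, given $X_v$, of $\xi_v$ if $|v|<h-r$, and of the first $r$ generations of $T[v]$ if $|v|=h-r$. Given $\GG_k$, the functions $g_v$, $v\in G_k$, are independent, and their laws belong to a fixed finite family. By (H2) and \eqref{eq:lik}, their derivatives up to order $3$ are bounded, uniformly in $\theta$, by polynomials in a bounded number of variables $H(Y_w)$. These bounds have moments of all orders.

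If $X_v\in\X_i$, then $g_v$ depends only on $\theta_i,\dots,\theta_J$, and these move by $O(\rho_i^{-h/2})$. The expected number of such terms is $O(\rho_i^h)$. In their second-order Taylor expansions, the total remainder is therefore $O(\rho_i^{-h/2})$ in $L^1$. By orthogonality, replacing each Hessian by its conditional mean costs $O(\rho_i^{-h/2})$ in $L^2$. This conditional mean is minus the conditional covariance of $\nabla g_v(\theta^*)$. Only its block $(i,i)$ contributes in the limit, because $\rho_j>\rho_i$ for $j>i$. By Lemma~\ref{lem:growth}, the sum of these blocks, multiplied by $\rho_i^{-h}$, converges to $W_iI_i^{(r)}$. This proves the expansion.

For the stable convergence, fix $u\in\R^d$ and write $u\cdot\varphi_hS_{h-r,h}=\sum_{m=0}^{h-r}\Xi_{h,m}$, where $\Xi_{h,m}$ is the contribution of generation $h-r-m$. Then $\|\Xi_{h,m}\|_2\leq C\rho_1^{-m/2}$. Given $\GG_{h-r-m}$, $\Xi_{h,m}$ is a sum of independent centered variables. For fixed $m$, the sum of their third absolute moments tends to $0$, and the sum of their variances tends to a limit $\sigma_m^2$, with $\sum_m\sigma_m^2=u^\top\II^{(r)}u$. By Lyapunov's theorem,
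\[
\EE\big[e^{\mathrm i\Xi_{h,m}}\bigm|\GG_{h-r-m}\big]\to e^{-\sigma_m^2/2}\quad\text{in }L^1.
\]
Every bounded $\GG_\infty$-measurable variable is the $L^1$-limit of its conditional expectations given $\GG_{h-r-m}$, and $\Xi_{h,m'}$ is $\GG_{h-r-m}$-measurable for $m'>m$. Conditioning successively for $m=0,1,\dots,m_0$, we obtain for every bounded $\GG_\infty$-measurable $\Psi$
\[
\EE\Big[\Psi\exp\Big(\mathrm i\sum_{m\leq m_0}\Xi_{h,m}\Big)\Big]\to\EE\Big[\Psi\exp\Big(-\frac12\sum_{m\leq m_0}\sigma_m^2\Big)\Big].
\]
Letting $m_0\to\infty$ gives the stable convergence.

\end{document}
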